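\documentstyle[prb,aps]{revtex}
\begin{document}

\title{Limits on the thermal effect in diffusive superconducting hybrid devices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We investigate how large the temperature-dependent (reentrant) resistance change of a diffusive normal metal-superconductor structure can be. In a uniform wire it is about 10\%. We show that a tapered wire ending in a constriction acts as a delay line for Andreev reflection. We calculate its conductance analytically in the limit of a strong taper and find that the resistance change approaches $1-2/\pi=36.3\%$. This value is proved to be optimal for all structures whose resistance resides in a constriction at the normal reservoir, and for all diffusive conductors terminated by a long delay. Finally we derive an inequality that holds for any geometry, gap and temperature. It shows that the linear conductance stays below twice its normal state value, although the differential conductance has no upper bound.
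\end{abstract}
\pacs{74.45.+c; 73.23.-b}

\section{Introduction}

A diffusive metal in good contact with a superconductor has its normal state conductance $G_N$ both at zero and at high temperature. In between, the conductance $G(T)$ is larger. This thermal, or reentrant, effect goes back to Artemenko, Volkov, and Zaitsev.\cite{avz} It was worked out for mesoscopic wires in Refs.~\onlinecite{ns,sn,gwz} and observed soon afterwards.\cite{charlat} Stoof and Nazarov\cite{sn} found a material-independent maximal resistance change of about 10\% for a uniform wire, and 9.7\% for an Andreev interferometer.

The theory has since been extended to phase breaking and a finite gap,\cite{courtois} to interfaces of arbitrary transparency,\cite{tanaka,goede} and to chaotic cavities.\cite{clerk} Each of these calculations treats a given layout. Two general inequalities are known. With transparent contacts, $G(T)\ge G_N$.\cite{gwz,courtois} At zero temperature and voltage, any conductor obeys Beenakker's bound $G\le 2G_N$.\cite{beenakker} The latter does not hold at finite energy: the spectral conductance of a long wire peaks at only $1.15\,G_N$,\cite{courtois} but that of a short contact diverges at the gap edge.\cite{avz} To our knowledge the thermal effect has been neither maximized over geometries nor bounded from above. We address both problems here.

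The paper is arranged as follows. Section~\ref{picture} gives the physical picture and section~\ref{method} the equations. In section~\ref{constriction} we show that a structure whose resistance resides in a constriction obeys $G(T)\le(\pi/2)G_N$, and we construct a wire and an interferometer that approach this value. Section~\ref{general} treats arbitrary geometries. There we obtain the same constant $\pi/2$ for any diffusive conductor behind a long delay, and the bound $G(T)<2G_N$ with no restriction on the shape. Section~\ref{end} summarizes the results and states what remains open.

\section{Delayed Andreev reflection}
\label{picture}

The remarks in this section motivate the calculations and are not used in the proofs.

A quasiparticle that passes a scatterer in front of a superconductor bounces between the two, alternately as an electron and as a hole. At the Fermi level successive round trips interfere destructively. At a finite energy $\varepsilon$ the electron and the hole acquire a relative phase, the interference becomes more favorable, and the conductance rises.\cite{lesovik} In a uniform wire the travel times are broadly distributed, so coherence is lost at the same energy at which the phase becomes appreciable. This keeps the effect small.

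The two energy scales can be separated. In a wire that widens exponentially towards the superconductor, diffusion acquires a drift towards the wide end, and the travel time becomes sharply defined. Seen from its narrow end, the wire is an Andreev mirror with an extra phase $\varepsilon\tau$ and almost no loss. For $T\tau\gg1$ the thermal window samples all phases equally.

One might hope to do better still by keeping the system at resonance throughout the thermal window. Causality restricts this. Our bounds follow from finding functions that are analytic in the energy and whose real parts exceed the spectral conductance.

\section{Method}
\label{method}

\subsection{Kinetic equations in the dirty limit}

We put $\hbar=k_{\rm B}=1$ and consider a connected normal region of arbitrary shape, with conductivity $\sigma({\bf r})$ and diffusion constant ${\cal D}({\bf r})$. We use the abbreviations
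\[
{\cal L}h=\sigma^{-1}\nabla\cdot(\sigma\nabla h),\qquad
\int h=\int d^3r\,\sigma h .
\]
The retarded Green function is parametrized by a complex angle $\theta=a+ib$, which obeys the Usadel equation\cite{usadel}
\begin{equation}
{\cal L}\theta=z\sin\theta,\qquad z=-i\varepsilon w,\qquad w=2/{\cal D}.
\label{usadel}
\end{equation}
At normal reservoirs $\theta=0$. At superconducting ones $\tan\theta=i\Delta/\varepsilon$, which becomes $\theta=\pi/2$ for $\Delta\to\infty$. Normal derivatives vanish at insulating walls.

The two distribution functions satisfy\cite{sn,bv}
\begin{equation}
\nabla\cdot(\sigma\cosh^2b\,\nabla f_{\rm T})=0,\qquad
\nabla\cdot(\sigma\cos^2a\,\nabla f_{\rm L})=0 .
\end{equation}
Let the superconductors be grounded and let normal reservoir $i$ be at the small voltage $v_iV$. By Dirichlet's principle the spectral conductance is
\begin{equation}
{\cal G}(\varepsilon)=\min_f\int\cosh^2b\,|\nabla f|^2,
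\label{dirichlet}
\end{equation}
where $f=v_i$ at the normal reservoirs and $f=0$ at the superconductors. Replacing $\cosh^2b$ by $\cos^2a$, and taking the infimum, defines the spectral conductance ${\cal G}_{\rm L}(\varepsilon)\ge0$ for energy transport. Replacing it by 1 gives $G_N=\int|\nabla v|^2$, where $v({\bf r})$ is the normal state potential, ${\cal L}v=0$. The linear conductance is
\begin{equation}
G(T)=\langle{\cal G}\rangle\equiv\int_{-\infty}^{\infty}d\varepsilon\,K(\varepsilon){\cal G}(\varepsilon),\qquad
K=\frac{1}{4T\cosh^2(\varepsilon/2T)} .
\end{equation}
For a single normal reservoir we take $v_1=1$. In general $G(T)V^2$ is the dissipated power.

\subsection{Approximations and causality}

As in the treatment of the thermal effect in Ref.~\onlinecite{sn}, the contacts are transparent, and there is no pair potential, inelastic scattering or magnetic field in the normal metal. All superconductors have the same gap and, unless stated otherwise, the same phase. By a constriction we mean a wire so short that the right hand side of Eq.~(\ref{usadel}) is dropped,\cite{avz} so that $w=0$ there.

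We take as part of the model the usual properties of a retarded Green function. The angle $\theta$ is analytic for ${\rm Im}\,\varepsilon>0$, its values at real energies are limits from above, and it is real for $\varepsilon=i\omega$. Furthermore $|a|<\pi/2$ inside the metal, which expresses the positivity of the density of states $\cos a\cosh b$.

For $\varepsilon=i\omega$ with $\omega>0$ we have $z=\omega w\ge0$, and the maximum principle gives $0\le\theta\le\pi/2$. The derivative $\psi=-\partial_\omega\theta$ obeys
\begin{equation}
(-{\cal L}+z\cos\theta)\psi=w\sin\theta\ge0 .
\label{psi}
\end{equation}
It vanishes at normal reservoirs and is nonnegative at superconducting ones. A second application of the maximum principle yields
\begin{equation}
\psi\ge0 ,
\label{monotone}
\end{equation}
with $\psi>0$ inside the metal provided $w$ does not vanish everywhere.

\subsection{Thermal averages of analytic functions}

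Let $M(\varepsilon)$ be analytic for ${\rm Im}\,\varepsilon>0$, with ${\rm Re}\,M\ge-c\,{\rm Im}\,\varepsilon$ for some constant $c\ge0$. Suppose that $m(\omega)=M(i\omega)$ is real and nondecreasing, with a finite limit $m(\infty)$. We will need the inequality
\begin{equation}
\langle{\rm Re}\,M\rangle\le m(\infty)-2\pi T\sum_{n\ge0}m'(\omega_n)\le m(\infty),
\label{lemma}
\end{equation}
where $\omega_n=(2n+1)\pi T$.

To derive it, note that ${\rm Re}\,M+c\,{\rm Im}\,\varepsilon$ is a nonnegative harmonic function. By the Herglotz theorem\cite{garnett} it is the sum of a term $c'\,{\rm Im}\,\varepsilon$ and the Poisson integral of a positive measure $\mu$. The absolutely continuous part of $\mu$ is given by the boundary values, so $d\mu\ge{\rm Re}\,M\,d\varepsilon$. Since $m(\infty)$ is finite, $c'=c$, and therefore
\begin{equation}
m(\omega)=\int\Pi_\omega\,d\mu,\qquad
\Pi_\omega(\varepsilon)=\frac{\omega}{\pi(\omega^2+\varepsilon^2)} .
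\end{equation}

The partial fraction expansion of $\tanh(\varepsilon/2T)$ gives $K=-2\pi T\sum_{n\ge0}\partial_\omega\Pi_\omega|_{\omega_n}$. The terms with $n\ge N$ form the midpoint approximation to $-\int_\Omega^\infty d\omega\,\partial_\omega\Pi_\omega=\Pi_\Omega$, where $\Omega=2\pi TN$. Because $|\partial_\omega^3\Pi_\omega|\le6/[\pi(\omega^2+\varepsilon^2)^2]$, the error is at most
\[
\frac{(2\pi T)^2}{8}\int_\Omega^\infty d\omega\,|\partial_\omega^3\Pi_\omega|\le\frac{3}{4N^2}\,\Pi_\Omega
\]
for every $\varepsilon$. Hence
\[
\int K\,d\mu=-2\pi T\sum_{n<N}m'(\omega_n)+m(\Omega)\,[1+O(N^{-2})] .
\]
Letting $N\to\infty$ proves Eq.~(\ref{lemma}).

\section{The largest effect in a constriction}
\label{constriction}

\subsection{The upper bound}

Let a single normal reservoir be connected to the rest of the structure through a constriction of normal conductance $G_c$. The rest of the structure is arbitrary. In the constriction $\theta=s\Theta(\varepsilon)$, where $s\in[0,1]$ is the fraction of its resistance counted from the reservoir, and $\Theta$ is the exact value of $\theta$ at its inner end. Restricting Eq.~(\ref{dirichlet}) to functions that vanish beyond the constriction gives
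\begin{equation}
{\cal G}\le G_c\left[\int_0^1\frac{ds}{\cosh^2\beta s}\right]^{-1}=G_c\,\beta\coth\beta,\qquad\beta={\rm Im}\,\Theta .
\label{short}
\end{equation}
The right hand side has the form known from the short contact.\cite{avz}

We now put $\Gamma=\tan(\Theta/2)$, so that $|\Gamma|\le1$. From $\Theta=2\int_0^1dt\,\Gamma/(1+t^2\Gamma^2)$ and $\tanh\beta=2\,{\rm Im}\,\Gamma/(1+|\Gamma|^2)$ we find
\begin{equation}
\beta\coth\beta=\int_0^1dt\,\frac{(1+|\Gamma|^2)(1-t^2|\Gamma|^2)}{|1+t^2\Gamma^2|^2}.
\end{equation}
This is the formula of Blonder, Tinkham, and Klapwijk\cite{btk} summed over channels with reflection probability $t^2$. It is not analytic in $\Gamma$, so we compare it with the analytic function
\begin{equation}
H(\Gamma)=\int_0^1\frac{2\,dt}{1+t^2}\,\frac{1-t^2\Gamma^2}{1+t^2\Gamma^2}.
\label{H}
\end{equation}
The real part of the last fraction is $(1-t^4|\Gamma|^4)/|1+t^2\Gamma^2|^2$. Subtracting the two integrals gives
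\begin{equation}
{\rm Re}\,H-\beta\coth\beta=(1-|\Gamma|^2)\int_0^1dt\,
\frac{(1-t^2)(1-t^2|\Gamma|^2)}{(1+t^2)\,|1+t^2\Gamma^2|^2}\ge0 .
\label{major}
\end{equation}
Equality holds for $|\Gamma|=1$, $\Gamma\ne\pm i$.

On the interval $0\le\Gamma\le1$ the function $H$ decreases from $\pi/2$ to 1. By Eq.~(\ref{monotone}), $\Gamma(i\omega)$ does not increase with $\omega$. Thus $M=H(\Gamma(\varepsilon))$ satisfies the conditions of Eq.~(\ref{lemma}), and
\begin{equation}
\frac{G(T)}{G_c}\le\frac{\pi}{2}-2\pi T\sum_{n\ge0}\partial_\omega H(\Gamma(i\omega))\Big|_{\omega_n}\le\frac{\pi}{2}.
\label{bound1}
\end{equation}
If the constriction carries a fraction $1-\delta$ of the normal state resistance, then $G_c=G_N/(1-\delta)$. For $\delta\to0$ the resistance change therefore cannot exceed $1-2/\pi$, whatever the temperature, the gap, and the structure behind the constriction. A short contact placed directly on a superconductor\cite{avz} stays strictly below this value at every temperature. We next show that the value can be approached.

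\subsection{The resistance of a tapered 1D wire}
\label{taper}

We take $\Delta\to\infty$, as in Ref.~\onlinecite{sn}. Consider a quasi one dimensional wire of length $L$ and cross section $A(x)=A(0)e^{-px}$, with $x\in[0,1]$ measured in units of $L$. The superconductor is at $x=0$. The end $x=1$ is connected to the normal reservoir by a constriction of resistance $R_c=L/\sigma A(1)$. The tapered part then has a normal resistance smaller than $R_c/p$. We will let $p\to\infty$ at a fixed value of
\begin{equation}
\tau=\frac{2L^2}{p{\cal D}} .
\end{equation}

At $\varepsilon=i\omega$, Eq.~(\ref{usadel}) reads
\begin{equation}
\theta''-p\,\theta'=p\,\omega\tau\sin\theta,\qquad\theta(0)=\frac{\pi}{2},\qquad\theta'(1)=-\theta(1).
\end{equation}
The last condition expresses the continuity of $\sigma A\nabla\theta$ at the constriction. Integrating once we obtain
\begin{equation}
-\theta'(x)=\theta(1)e^{-p(1-x)}+\omega\tau\int_x^1dx'\,p\,e^{-p(x'-x)}\sin\theta(x').
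\label{once}
\end{equation}
It follows that $0\le-\theta'\le C\equiv\pi/2+\omega\tau$, and so $|\sin\theta(x')-\sin\theta(x)|\le C|x'-x|$. Inserting this in Eq.~(\ref{once}) gives
\begin{equation}
|\theta'+\omega\tau\sin\theta|\le Ce^{-p(1-x)}+C\omega\tau/p .
\label{residual}
\end{equation}

The equation $\theta_\infty'=-\omega\tau\sin\theta_\infty$ with $\theta_\infty(0)=\pi/2$ is solved by $\tan(\theta_\infty/2)=e^{-\omega\tau x}$. Since the sine increases on $[0,\pi/2]$, the derivative of $|\theta-\theta_\infty|$ is bounded above by the right hand side of Eq.~(\ref{residual}). Therefore
\begin{equation}
\left|\Theta(i\omega)-2\arctan e^{-\omega\tau}\right|\le\frac{C(1+\omega\tau)}{p}.
\label{rate}
\end{equation}

We now continue this result to real energies. The functions $\Gamma(\varepsilon)$ are bounded by 1 and tend to $e^{i\varepsilon\tau}$ on the imaginary axis. By Vitali's theorem they do so in the whole upper half plane. Their boundary values then converge when integrated against any Poisson kernel. Because these kernels span a dense set of integrable functions, the same is true for the weight $Ke^{-i\varepsilon\tau}$. The limit has unit modulus, so
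\begin{equation}
\langle|\Gamma-e^{i\varepsilon\tau}|^2\rangle\le2-2\,{\rm Re}\langle\Gamma e^{-i\varepsilon\tau}\rangle\to0 .
\label{strong}
\end{equation}
In this sense the tapered wire becomes a lossless delay line.

Equation~(\ref{strong}) implies that $\tanh\beta\to\sin\varepsilon\tau$ in measure. The spectral resistances of the two parts add, and that of the taper lies between 0 and $R_c/p$. Consequently, again in measure,
\begin{equation}
\frac{{\cal G}(\varepsilon)}{G_N}\to\frac{{\rm artanh}(\sin\varepsilon\tau)}{\sin\varepsilon\tau}={\rm Re}\,H(e^{i\varepsilon\tau}).
\label{spectral}
\end{equation}
This diverges at $\varepsilon\tau=\pi/2$. Hence no geometry-independent bound exists for the zero temperature differential conductance, even far below the gap.

To take the thermal average we expand Eq.~(\ref{H}):
\[
H=\frac{\pi}{2}+2\sum_{k\ge1}(-1)^kh_k\Gamma^{2k},\qquad
h_k=\int_0^1\frac{2t^{2k}\,dt}{1+t^2}.
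\]
The $h_k$ are square summable, so the series may be averaged term by term, using $\langle\cos2k\varepsilon\tau\rangle=2\pi kT\tau/\sinh(2\pi kT\tau)$. By Fatou's lemma, the average of Eq.~(\ref{spectral}) bounds $\liminf G(T)/G_N$ from below.

In the upper bound (\ref{bound1}) the terms of the sum are nonnegative and tend to their values for $\Gamma=e^{-\omega\tau}$. Performing the sum over $n$ gives the same series, now as a bound on $\limsup G(T)/G_N$. We conclude that
\begin{equation}
\lim_{p\to\infty}\frac{G(T)}{G_N}=\frac{\pi}{2}+2\sum_{k\ge1}(-1)^kh_k\,\frac{2\pi kT\tau}{\sinh(2\pi kT\tau)} .
\label{curve}
\end{equation}

The series alternates with decreasing terms, and $h_1=2-\pi/2$. Its value thus lies below $\pi/2$ by at most $(4-\pi)\,2\pi T\tau/\sinh(2\pi T\tau)$. At $T\tau=1$ it already exceeds 1.55, and for $T\tau\to\infty$ we obtain
\begin{equation}
\frac{R_N-R}{R_N}\to1-\frac{2}{\pi}=36.3\% .
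\label{main}
\end{equation}
The constant in Eq.~(\ref{bound1}) is therefore the best possible. Like the 10\% of the uniform wire, it is independent of the material.

The limit $p\to\infty$ must be taken before $T\tau\to\infty$. Since $p$ is the logarithm of a ratio of cross sections, Eq.~(\ref{main}) is a limit of principle. We do not claim that it can be closely approached in a practical sample.

\subsection{Andreev interferometers}

The same magnitude occurs in the phase dependence of the resistance. Consider a cross whose center is connected to two normal reservoirs by identical constrictions, and to two superconductors by identical tapered wires, all with the parameters used above. The normal reservoirs are biased antisymmetrically.

At phase difference $\phi=0$, symmetry reduces Eq.~(\ref{usadel}) to the problem of section~\ref{taper}. The function $f_{\rm T}$ vanishes at the center, so ${\cal G}=G_N\beta\coth\beta$ and Eq.~(\ref{curve}) applies.

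At $\phi=\pi$ the two superconductors impose $\theta=\pm\pi/2$. Then $\theta$ vanishes at the center and in both constrictions, and $G=G_N$. The resistance oscillation $[R(\pi)-R(0)]/R_N$ thus approaches 36.3\%, compared with 9.7\% for the layout of Ref.~\onlinecite{sn}.

\section{Generalization to arbitrary geometries}
\label{general}

\subsection{An arbitrary conductor behind a long delay}

Equation~(\ref{bound1}) shows that nothing is gained by replacing the delay line with another structure. We now keep an ideal delay line and replace the constriction with any phase coherent conductor, whose scattering matrix may depend on energy. Here the scattering approach is more convenient.

Let $r(\varepsilon)$ be the reflection matrix of the conductor on the side of the delay line, and put $r_e=r(\varepsilon)$ and $r_h=r^*(-\varepsilon)$. For the Andreev amplitude $-ie^{i\varepsilon\tau}$ the standard formula\cite{lesovik,clerk} reads
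\begin{equation}
{\cal G}=2G_0\,{\rm Tr}\,(1-r_h^\dagger r_h)\,W\,(1-r_er_e^\dagger)\,W^\dagger,\qquad
W=(1+e^{2i\varepsilon\tau}r_er_h)^{-1},
\end{equation}
with $G_0=2e^2/h$. We may assume that all transmission eigenvalues ${\cal T}_n$ are nonzero, since closed channels follow as a limit.

For $\tau\to\infty$ at fixed $T$, the rapid phase $2\varepsilon\tau$ is averaged independently of the rest of the energy dependence. Expanding $W$ in a geometric series, we find that ${\cal G}$ is replaced by $2G_0J$, where
\[
J={\rm Tr}(P-Q),\qquad
P=\sum_{k\ge0}(r_er_h)^k(1-r_er_e^\dagger)(r_h^\dagger r_e^\dagger)^k ,
\]
and the Hermitian matrices $P$ and $Q$ are related by
\begin{equation}
Q=r_hPr_h^\dagger,\qquad1-P=r_e(1-Q)r_e^\dagger .
\label{PQ}
\end{equation}

Define $S(\varepsilon)=\sum_n{\cal T}_n/(2-{\cal T}_n)$. In the basis in which $r_h^\dagger r_h$ is diagonal, with entries $1-{\cal T}_n$, we have $J=\sum_n{\cal T}_nP_{nn}$. The first of Eqs.~(\ref{PQ}) and the Cauchy-Schwarz inequality then give
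\begin{eqnarray}
{\rm Tr}\,P^2-{\rm Tr}\,Q^2&=&\sum_{n,l}\left[1-(1-{\cal T}_n)(1-{\cal T}_l)\right]|P_{nl}|^2\nonumber\\
&\ge&\sum_n{\cal T}_n(2-{\cal T}_n)P_{nn}^2\ge\frac{J^2}{S(-\varepsilon)} .
\end{eqnarray}
In the same way the second of Eqs.~(\ref{PQ}) gives
\[
{\rm Tr}(1-Q)^2-{\rm Tr}(1-P)^2\ge\frac{J^2}{S(\varepsilon)} .
\]
The two left hand sides add up to $2J$. Hence
\begin{equation}
J\le\frac{2S(\varepsilon)S(-\varepsilon)}{S(\varepsilon)+S(-\varepsilon)}\le\frac{S(\varepsilon)+S(-\varepsilon)}{2}.
\end{equation}

For a diffusive conductor of any shape with $G_N\gg G_0$, the disorder average of $G_0\sum_n\chi({\cal T}_n)$ equals $G_N\int_0^\infty dx\,\chi(\cosh^{-2}x)$ for smooth $\chi$ with $\chi(0)=0$.\cite{nazarov} The averaged conductance therefore satisfies
\begin{equation}
\lim_{\tau\to\infty}G(T)\le2G_N\int_0^\infty\frac{dx}{\cosh2x}=\frac{\pi}{2}\,G_N .
\label{bound2}
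\end{equation}
By Eq.~(\ref{curve}), the constriction attains this bound.

\subsection{A bound for every structure}

We now drop all assumptions about the shape and return to the general setting of section~\ref{method}. The idea is to consider charge and energy transport together, because the nonanalytic terms then cancel.

Separating Eq.~(\ref{usadel}) into real and imaginary parts, one finds
\begin{eqnarray}
{\cal L}\cosh b&=&U_{\rm T}\cosh b\qquad(\varepsilon\ \mbox{real}),\label{eqT}\\
{\cal L}\cos a&=&U_{\rm L}\cos a-({\rm Re}\,z)\cosh b,\label{eqL}
\end{eqnarray}
where ${\rm Re}\,z=w\,{\rm Im}\,\varepsilon\ge0$ and
\begin{equation}
U_{\rm T}=|\nabla b|^2+{\rm Re}(z\cos\theta),\qquad
U_{\rm L}=-|\nabla a|^2+{\rm Re}(z\cos\theta).
\end{equation}
For ${\rm Im}\,\varepsilon\ge0$ we define $E_{\rm T,L}=G_N+\int v^2U_{\rm T,L}$.

We use Jacobi's substitution $f=v/h$ with a positive function $h$. Since $h^2|\nabla(v/h)|^2=|\nabla v|^2-\nabla h\cdot\nabla(v^2/h)$, integration by parts gives
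\begin{equation}
\int h^2|\nabla(v/h)|^2=G_N+\int v^2\,\frac{{\cal L}h}{h},
\label{jacobi}
\end{equation}
provided that $v^2\partial_nh$ vanishes on the boundary. This is so for $h=\cosh b$ and for $h=\cos a+\eta$ with constant $\eta>0$. Indeed, $v=0$ at the superconductors, $\partial_n\theta=0$ at the walls, and $\nabla h=0$ at the normal reservoirs because $a=b=0$ there.

For $h=\cosh b$, the function $v/h$ is admissible in Eq.~(\ref{dirichlet}). Thus ${\cal G}\le E_{\rm T}$ at real energies.

For $h=\cos a+\eta$, Eq.~(\ref{eqL}) gives ${\cal L}h/h\le U_{\rm L}\cos a/(\cos a+\eta)$. The left hand side of Eq.~(\ref{jacobi}) is nonnegative, and at real energies it is at least ${\cal G}_{\rm L}/(1+\eta)^2$. Letting $\eta\to0$, we obtain $E_{\rm L}\ge0$ in the whole upper half plane and ${\cal G}_{\rm L}\le E_{\rm L}$ on the real axis. Since $U_{\rm T}\ge U_{\rm L}$, we also have $E_{\rm T}\ge0$ in the whole half plane.

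Because $|\nabla a|^2-|\nabla b|^2={\rm Re}\,(\nabla\theta)^2$, the sum of the two bounds is
\begin{equation}
E_{\rm T}+E_{\rm L}=2G_N-{\rm Re}\,F+2\,{\rm Im}\,\varepsilon\int v^2w,
\label{sum}
\end{equation}
where
\begin{equation}
F(\varepsilon)=\int v^2\left[(\nabla\theta)^2+2z(1-\cos\theta)\right]
\label{F}
\end{equation}
is analytic in $\varepsilon$. It is the action of the Usadel equation weighted with $v^2$. At real energies we thus have
\begin{equation}
{\cal G}+{\cal G}_{\rm L}\le2G_N-{\rm Re}\,F .
\label{pointwise}
\end{equation}

It remains to show that $F(i\omega)$, which is clearly nonnegative, decreases with $\omega$. Differentiating Eq.~(\ref{F}), integrating by parts, and using Eq.~(\ref{usadel}), we get
\begin{eqnarray}
-\partial_\omega F&=&2\int v^2\left[\nabla\theta\cdot\nabla\psi+z\psi\sin\theta-w(1-\cos\theta)\right]\nonumber\\
&=&-4\int\psi\,v\nabla v\cdot\nabla\theta-2\int v^2w(1-\cos\theta).
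\label{dF}
\end{eqnarray}
Put $\gamma=\tan(\theta/2)$, so that $1-\cos\theta=\gamma\sin\theta$. By Eq.~(\ref{psi}) and Green's identity,
\begin{equation}
\int v^2w(1-\cos\theta)=\int\psi\,(-{\cal L}+z\cos\theta)(v^2\gamma).
\end{equation}
No boundary terms arise in these two steps. At normal reservoirs $\psi=\gamma=0$, at superconductors $v^2$ and its gradient vanish, and at the walls all normal derivatives vanish.

We now insert ${\cal L}v^2=2|\nabla v|^2$ together with
\[
\nabla\gamma=\frac{1+\gamma^2}{2}\nabla\theta,\qquad
{\cal L}\gamma=\frac{\gamma(1+\gamma^2)}{2}(\nabla\theta)^2+z\gamma .
\]
Equation~(\ref{dF}) becomes
\begin{eqnarray}
-\partial_\omega F&=&\int\psi\Big\{4\gamma|\nabla v|^2+4\gamma^2v\nabla v\cdot\nabla\theta
+v^2\gamma(1+\gamma^2)(\nabla\theta)^2+2v^2z\gamma(1-\cos\theta)\Big\}\nonumber\\
&=&\int\psi\gamma\Big\{(2\nabla v+v\gamma\nabla\theta)^2+v^2\left[(\nabla\theta)^2+2z(1-\cos\theta)\right]\Big\}.
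\label{squares}
\end{eqnarray}
By Eq.~(\ref{monotone}) this is positive.

The function $M=2G_N-F$ therefore satisfies all conditions of Eq.~(\ref{lemma}). It increases along the imaginary axis and is bounded there by $2G_N$. The condition on its real part follows from Eq.~(\ref{sum}) and $E_{\rm T,L}\ge0$, with $c=2\int v^2w$. Averaging Eq.~(\ref{pointwise}), we arrive at
\begin{equation}
G(T)+\langle{\cal G}_{\rm L}\rangle\le2G_N-F(i\infty)-2\pi T\sum_{n\ge0}\left|\partial_\omega F(i\omega)\right|_{\omega_n}.
\label{sumrule}
\end{equation}
In the normal state this is an equality. It says that, in the thermal average, the charge mode cannot gain more conductance than the energy mode loses. Since ${\cal G}_{\rm L}\ge0$,
\begin{equation}
G_N\le G(T)<2G_N
\label{bound3}
\end{equation}
for every shape, every profile $\sigma({\bf r})$ and ${\cal D}({\bf r})$, every gap, and every temperature. The lower bound is the known consequence of $\cosh b\ge1$.

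The voltages $v_i$ were arbitrary, so Eq.~(\ref{bound3}) is an inequality between conductance matrices. Inverting it shows that any two-terminal resistance of a multiterminal structure, measured with the other terminals floating, satisfies $R_N/2<R(T)\le R_N$.

\section{Summary}
\label{end}

We have shown that the thermal effect in a purely diffusive structure is not limited to the 10\% found for the uniform wire. A tapered wire ending in a constriction has the limiting conductance (\ref{curve}), and its resistance change approaches $1-2/\pi=36.3\%$. The same value is approached by the resistance oscillations of an interferometer built from such wires. The constant is optimal in two senses. No other structure behind the constriction gives more, Eq.~(\ref{bound1}), and no other diffusive conductor in front of a long delay gives more, Eq.~(\ref{bound2}).

For arbitrary geometries we have proved that the resistance change stays below 50\%. This extends the zero temperature bound $G\le2G_N$ to all temperatures for diffusive structures, even though no such bound holds at individual energies.

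The supremum of $G(T)/G_N$ over all geometries thus lies between $\pi/2$ and 2. We expect that it equals $\pi/2$, but we have not proved this outside the two classes above. The general bound assumes transparent contacts and a common superconducting phase. Its extension to tunnel barriers and to arbitrary phase differences remains open.

\end{document}
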